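\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ini}{in}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}

\title{Stability of the weighted order under blowing up in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We prove that the weighted order of an ideal in a regular local ring cannot increase under the weighted blow up which it determines, whatever the characteristic. We also show that in every positive characteristic this invariant fails to be upper semicontinuous on closed points.

Proofs of resolution of singularities in characteristic zero refine the order of an ideal to a sequence of numbers which decreases under a suitable blow up. The order and the Hilbert--Samuel function do not increase under permissible blow ups in any characteristic (\cite{B}, \cite{Hi}). A basic obstacle in characteristic $p>0$ is that the next classical invariant, the residual order, can increase (\cite{Mo}, \cite{Ha}). Along a sequence of blow ups it can even tend to infinity \cite{HP}.

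The weighted algorithm of Abramovich, Temkin and W{\l}odarczyk \cite{ATW} and McQuillan \cite{Mc} uses a refinement of the order which can be defined in any regular local ring. We show that this invariant does not have the defect just described (Theorem \ref{ThmA}).

\subsection{The weighted order}

Let $R$ be a complete regular local ring of dimension $n$, with maximal ideal $m_R$ and residue field $k$. We allow mixed characteristic, and $k$ may be imperfect. Let $I$ be a nonzero proper ideal of $R$.

\begin{Definition}\label{DefCenter}
A {\it center} $(x;w)$ in $R$ consists of a regular system of parameters $x_1,\ldots,x_n$ and real weights $w_1\ge\cdots\ge w_n\ge0$. For $\lambda\ge 0$, let $F_\lambda(x;w)$ be the ideal generated by the monomials $x^\alpha$ of weight $\sum\alpha_iw_i\ge\lambda$. The center is {\it admissible} for $I$ if $I\subset F_1(x;w)$. An admissible center is {\it maximal} if its weight vector is lexicographically least among those of all admissible centers. In this case
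$$
\inv(I)=(1/w_1,\ldots,1/w_n),\qquad 1/0=\infty,
$$
is the {\it weighted order} of $I$.
\end{Definition}

Maximal centers exist and have rational weights (Lemma \ref{LemExist}). We order weighted orders lexicographically, appending entries $\infty$ when the lengths differ. The unit ideal is given the least value $(0)$. In a regular local ring which is not complete, $\inv$ is computed in the completion.

Suppose that $(x;w)$ is maximal for $I$ and that $w_1,\ldots,w_r$ are its positive weights. Choose a positive integer $N$ such that all $Nw_i$ are integers. We present the weighted blow up by the extended Rees algebra, as in \cite{W}:
\begin{equation}\label{eqB}
B=R[s,X_1,\ldots,X_r]/(x_1-s^{Nw_1}X_1,\ldots,x_r-s^{Nw_r}X_r).
\end{equation}
The exceptional fiber above the closed point is given by $B/(s,m_R)=k[X_1,\ldots,X_r]$.

\begin{Definition}\label{DefTr}
For $c\in k^r$, let $R_c$ be the completion of $B$ at the point $X=c$ of the exceptional fiber. The {\it transform} of $I$ at $c$ is the ideal $I_c=s^{-N}IR_c$.
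\end{Definition}

The ring $R_c$ is regular of dimension $n+1$. The weighted blow up is the quotient stack of $\mbox{Spec}(B)\setminus V(X_1,\ldots,X_r)$ by the multiplicative group, so the points of interest are those with $c\ne0$. When $k$ is algebraically closed, these account for all closed points above the closed point of $R$.

For varieties over a field of characteristic zero, $\inv$ is upper semicontinuous and $\inv(I_c)<\inv(I)$ for $c\neq 0$ (\cite{ATW}, \cite{Mc}; see \cite{Br} for a treatment by Newton polyhedra). Plane curves in arbitrary characteristic are treated in \cite{AQS}.

The limits of the method in characteristic $p$ are discussed by Abramovich and Temkin \cite{AT}. In characteristic two, the umbrella $x^2+yz^2$ has weighted order $(2,3,3)$ at every closed point of its singular line and $(2,2)$ at the generic point of this line. Thus the invariant need not drop, and it is not upper semicontinuous on scheme theoretic points. However, in this example it does not go up, and semicontinuity is restored by using geometric points. The following questions remain.

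\begin{Question}\label{Q}
Can the weighted order increase under the blow up of a maximal center? Is it upper semicontinuous on the closed points of a smooth variety over an algebraically closed field?
\end{Question}

The answer to both is no. To state the first result, give $X_i$ the degree $w_i$. A {\it shear} is a sequence of polynomials $Z=(Z_1,\ldots,Z_r)$ in $k[X]$ of the form
$$
Z_i=X_i+\mbox{terms of degree less than }w_i .
$$
Constant terms are allowed. Let $G\subset k[X]$ be the vector space of initial forms of degree one of the elements of $I$ (see Section \ref{SecPre}).

\begin{Theorem}\label{ThmA}(Stability of the weighted order)
Let $R$ be a complete regular local ring with residue field $k$, and let $(x;w)$ be any maximal center of a nonzero proper ideal $I$. Then
$$
\inv(I_c)\le\inv(I)\quad\mbox{for all }c\in k^r.
$$
If equality holds, then there is a shear $Z$ such that $Z(c)=0$ and $g(Z)=g(X)$ for all $g\in G$. If $k$ has characteristic zero or characteristic $p>1/w_r$, then the inequality is strict for all $c\ne0$.
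\end{Theorem}

The theorem applies again to $I_c\subset R_c$, so the weighted order is nonincreasing along any sequence of such transforms. The proof does not use hypersurfaces of maximal contact. Nor can it rely on semicontinuity, because of our second result.

\begin{Theorem}\label{ThmB}(Failure of semicontinuity)
Let $k$ be a field of characteristic $p>0$, and let
$$
f=x^p+yz^p+z(t^py+v^p)^p\in k[x,y,z,v,t].
$$
The weighted order of $(f)$ at the point $(0,0,0,0,\tau)$, with $\tau\in k$, is
$$
\begin{array}{ll}
(p,\ p+1,\ p+1,\ \infty,\ \infty)&\mbox{ if }\tau\ne0,\\
(p,\ p+1,\ p+1,\ p(p+1),\ \infty)&\mbox{ if }\tau=0.
\end{array}
$$
In particular, for $k$ algebraically closed, the weighted order is not upper semicontinuous on the closed points of $\mathbb A^5_k$.
\end{Theorem}

These theorems do not give resolution of singularities or local uniformization. Equality does occur in Theorem \ref{ThmA}: the transform of $x^p+yz^p$ is $X^p+YZ^p$, and for $a\in k$ we have
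$$
X^p+YZ^p=(X+aZ)^p+(Y-a^p)Z^p,
$$
so the singularity reproduces itself at $(0,a^p,0)$. Theorem \ref{ThmA} says that the invariant can fail to drop at a rational point only because of a symmetry of this kind.

Both theorems are proved in Section \ref{SecMain}.

\section{Notation and Preliminaries}\label{SecPre}

\subsection{Weighted polynomials}

Let $k[X]=k[X_1,\ldots,X_r]$ be graded by $\deg X_i=w_i$, where $w_1\ge\cdots\ge w_r>0$. An index $l$ is a {\it break} if $l=r$ or $w_l>w_{l+1}$. The breaks divide the variables into {\it blocks} of equal weight. A {\it homogeneous coordinate system} is a sequence $Y_1,\ldots,Y_r$ of generators of the $k$-algebra $k[X]$ with $Y_i$ homogeneous of degree $w_i$.

A shear $Z$ is triangular, so $k[Z]=k[X]$. A polynomial has the same degree, and the same top degree form, whether it is written in $X$ or in $Z$.

The signs $<$ and $\le$ between weight vectors refer to the lexicographic order.

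\subsection{Local algebra}

Let $(x;w)$ be a center in $R$ with positive weights $w_1,\ldots,w_r$. Write $F_\lambda=F_\lambda(x;w)$, and let $F_{>\lambda}$ be the ideal generated by the monomials of weight greater than $\lambda$. The weights of monomials form a closed discrete subset of $\mathbb R$. Since $x_1,\ldots,x_r$ is a regular sequence,
$$
\bigoplus_\lambda F_\lambda/(F_{>\lambda}+m_RF_\lambda)=k[X_1,\ldots,X_r],
$$
where $X_i$ is the class of $x_i$. The class of $f\in F_\lambda$ in degree $\lambda$ is its {\it initial form} $\ini_\lambda(f)$, which may be zero. If the center is admissible for $I$, we set $G=\ini_1(I)$.

Increasing some of the weights of an admissible center gives an admissible center.

\begin{Lemma}\label{LemSame}
Suppose that $y_1,\ldots,y_n$ is a regular system of parameters with $y_i\in F_{w_i}(x;w)$ for all $i$. Then the forms $Y_i=\ini_{w_i}(y_i)$, $1\le i\le r$, are a homogeneous coordinate system, and $F_\lambda(y;w)=F_\lambda(x;w)$ for all $\lambda$.
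\end{Lemma}

\begin{proof}
Modulo $m_R^2$, $y_i$ is a combination of the $x_j$ with $w_j\ge w_i$. The matrix of these combinations is invertible and block triangular, so its diagonal blocks are invertible. Hence the $Y_i$ of one block are independent linear forms in the variables of that block, plus polynomials in variables of smaller weight. So the $Y_i$ generate $k[X]$. It follows that
$$
F_\lambda=F_\lambda(y;w)+F_{>\lambda}+m_RF_\lambda .
$$
The last summand can be omitted by Nakayama's lemma. Iterating, we obtain $F_\lambda\subset F_\lambda(y;w)+m_R^h$ for every $h$, and Krull's intersection theorem gives the equality.
\end{proof}

We will use the following form of strong approximation.

\begin{Theorem}\label{ThmPP}(\cite{PP})
A finite system of polynomial equations over a complete Noetherian local ring $R$ which has a solution modulo $m_R^h$ for every $h$ has a solution in $R$.
\end{Theorem}

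\subsection{Existence and restriction of centers}

\begin{Lemma}\label{LemExist}
A nonzero proper ideal $I$ of a complete regular local ring has a maximal center, and the weights of such a center are rational.
\end{Lemma}

\begin{proof}
The weights $(1,\ldots,1)$ are admissible. Set $w_0=1$. Suppose that $j\le n$, and that $(w_1,\ldots,w_{j-1})$ is the least initial segment of an admissible weight vector and has positive rational entries. Let $S$ be the set of $u\in[0,w_{j-1}]$ for which some center
$$
(y;w_1,\ldots,w_{j-1},u,\ldots,u)
$$
is admissible. This is the nonempty set of possible $j$-th weights.

For fixed $y$ and $u>0$, the ideal $F_1$ of this center depends only on the integers $\lceil(1-\mu)/u\rceil$, where $\mu$ runs through the finitely many weights less than one of monomials in $y_1,\ldots,y_{j-1}$. So $u$ can be lowered within $S$ to a number $(1-\mu)/h$ with $h$ a positive integer. These numbers are rational and accumulate only at zero. If $\inf S>0$, the infimum is therefore attained and rational. We call it $w_j$ and continue.

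Suppose that $\inf S=0$. Let $A\subset\NN^{j-1}$ be the finite set of minimal exponents of weight at least one. For every $h$ there is a regular system of parameters $y$ with
$$
I\subset(y^\alpha\mid\alpha\in A)+m_R^h.
$$
Since $I\neq 0$, this forces $j>1$. Fix generators $f_\nu$ of $I$ and regular parameters $x$. The equations
$$
y_i=\sum_l a_{il}x_l,\qquad e\det(a_{il})=1,\qquad f_\nu=\sum_{\alpha\in A}b_{\nu\alpha}y^\alpha
$$
are solvable modulo every power of $m_R$, hence in $R$ by Theorem \ref{ThmPP}. Thus $(w_1,\ldots,w_{j-1},0,\ldots,0)$ is an admissible weight vector, and it is the least one.
\end{proof}

\begin{Lemma}\label{LemRes}
Let $S\rightarrow T$ be a surjection of complete regular local rings of dimensions $d$ and $l\geq 1$. Suppose that $(y;u)$ is admissible for an ideal $J$ of $S$, and set $u_{d+1}=0$.
\begin{enumerate}
\item $JT$ has an admissible center with weight vector $\le(u_1,\ldots,u_l)$.
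\item If $u_l>u_{l+1}$ and the images of $y_1,\ldots,y_l$ are not a regular system of parameters in $T$, then $JT$ has an admissible center with weight vector $<(u_1,\ldots,u_l)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\overline y_i$ be the image of $y_i$. A center in $T$ is admissible for $JT$ as soon as $\overline y_i\in F_{u_i}$ for all $i$.

If $\overline y_1,\ldots,\overline y_l$ are regular parameters, give them the weights $u_1,\ldots,u_l$. For $i>l$ we have $\overline y_i\in m_T\subset F_{u_l}\subset F_{u_i}$.

Otherwise, let $j\le l$ be the first index such that $\overline y_1,\ldots,\overline y_j$ are dependent in $m_T/m_T^2$, and put $\omega=u_j$. If $\omega=0$, which cannot happen in (2), extend $\overline y_1,\ldots,\overline y_{j-1}$ to regular parameters and use the weights $u_1,\ldots,u_l$.

Assume that $\omega>0$, and let $b$ be the last index with $u_b=\omega$. Extend $\overline y_1,\ldots,\overline y_{j-1}$ to regular parameters $z_1,\ldots,z_l$ such that $z_1,\ldots,z_e$ span the same subspace of $m_T/m_T^2$ as $\overline y_1,\ldots,\overline y_b$. Then $e<b$. Choose $\omega'$ with
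$$
\max\{\omega/2,u_{b+1}\}\le\omega'<\omega,
$$
and give $z$ the weights $(u_1,\ldots,u_e,\omega',\ldots,\omega')$. We have
$$
\begin{array}{ll}
\overline y_i=z_i&\mbox{ for }i<j,\\
\overline y_i\in(z_1,\ldots,z_e)+m_T^2\subset F_\omega&\mbox{ for }j\le i\le b,\\
\overline y_i\in m_T\subset F_{\omega'}&\mbox{ for }i>b.
\end{array}
$$
So this center is admissible. Its weight vector equals $(u_1,\ldots,u_l)$ if $e=l$, and is smaller if $e<l$, since $u_{e+1}=\omega$. In case (2) we have $b\le l$, so $e<l$.
\end{proof}

\section{The Weighted Order in Arbitrary Characteristic}\label{SecMain}

We first isolate the property of the initial forms which comes from maximality. Let $G$ be a vector space of homogeneous polynomials of degree one in $k[X_1,\ldots,X_r]$. For a break $l$, let $G_l\subset k[X_1,\ldots,X_l]$ be obtained by setting $X_{l+1}=\cdots=X_r=0$.

\begin{Definition}\label{DefIrr}
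$G$ is {\it irredundant} if for every break $l$ and every homogeneous coordinate system $Y_1,\ldots,Y_l$ of $k[X_1,\ldots,X_l]$, we have
$$
G_l\not\subset k[Y_1,\ldots,Y_{l-1}].
$$
\end{Definition}

If $G$ is irredundant, then so is each $G_l$.

\begin{Lemma}\label{LemIrr}
If $(x;w)$ is a maximal center of $I$, then $G=\ini_1(I)$ is irredundant.
\end{Lemma}

\begin{proof}
Suppose that $G_l\subset k[Y_1,\ldots,Y_{l-1}]$ for a break $l$. Lift $Y_1,\ldots,Y_l$ to weighted homogeneous polynomials $y_1,\ldots,y_l$ in $x_1,\ldots,x_l$ with coefficients in $R$. Together with $x_{l+1},\ldots,x_n$ they are regular parameters. By Lemma \ref{LemSame} we may replace $x_i$ with $y_i$, and so assume that $Y_i=X_i$.

Now $I$ is contained in the ideal generated by the monomials of the following three kinds:
\begin{enumerate}
\item[(a)] monomials of weight one in $x_1,\ldots,x_{l-1}$;
\item[(b)] monomials of weight one which are divisible by some $x_i$ with $l<i\le n$;
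\item[(c)] monomials of weight greater than one.
\end{enumerate}
Indeed, write $f\in I$ modulo $F_{>1}$ as a combination of monomials of weight one in $x_1,\ldots,x_r$. If such a monomial is not of kind (a) or (b), then its coefficient lies in $m_R$ by our assumption. Its product with any $x_i$ is of kind (b) or (c).

For small $\epsilon>0$ define
$$
w'=(w_1,\ldots,w_{l-1},(1-\epsilon)w_l,w_{l+1}+\epsilon,\ldots,w_n+\epsilon).
$$
This sequence is nonincreasing because $l$ is a break. Monomials of kind (a) have $w'$-weight one. Those of kind (b) have $w'$-weight at least $(1-\epsilon)+\epsilon$. Those of kind (c) have $w$-weight at least $1+\eta$ for a fixed $\eta>0$, so they have $w'$-weight at least $(1-\epsilon)(1+\eta)\geq 1$. Thus $(x;w')$ is admissible and $w'<w$, which contradicts maximality.
\end{proof}

The next lemma replaces formal coordinates with polynomial coordinates of controlled degree.

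\begin{Lemma}\label{LemShear}
Let $w_1\ge\cdots\ge w_r>0$ and let $y_1,\ldots,y_r$ be regular parameters in $k[[X_1,\ldots,X_r]]$. Suppose that
$$
y_1,\ldots,y_l,X_{l+1},\ldots,X_r
$$
are regular parameters for every break $l$. Then there is a shear $Z$ with $Z(0)=0$ such that $F_\lambda(Z;w)=F_\lambda(y;w)$ for all $\lambda$.
\end{Lemma}

\begin{proof}
We construct $Z_i\in F_{w_i}(y;w)$ one block at a time, beginning with the block of least weight. Let $l$ be a break, and suppose that $Z_{l+1},\ldots,Z_r$ have been constructed. They are regular parameters of $k[[X_{l+1},\ldots,X_r]]$. By hypothesis, this ring maps isomorphically onto $k[[X]]/(y_1,\ldots,y_l)$. So for each $i$ with $w_i=w_l$ there is a series $\phi_i$ without constant term such that
$$
X_i-\phi_i(Z_{l+1},\ldots,Z_r)\in(y_1,\ldots,y_l)\subset F_{w_i}(y;w).
$$
(If $l=r$, then $\phi_i=0$.) Let $\psi_i$ be the finite sum of the terms of $\phi_i$ of weight less than $w_i$. The sum of the remaining terms, evaluated at $Z_{l+1},\ldots,Z_r$, lies in $F_{w_i}(y;w)$. Hence so does
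$$
Z_i=X_i-\psi_i(Z_{l+1},\ldots,Z_r).
$$
Since $Z_j$ has degree $w_j$ in $X$, the polynomial $Z_i-X_i$ has degree less than $w_i$. Thus $Z$ is a shear. It is a regular system of parameters, and Lemma \ref{LemSame} gives the equality of the filtrations.
\end{proof}

We come to the main step. The lower degree terms in its statement are needed for the induction, as they appear when some of the variables are given constant values.

\begin{Lemma}\label{LemMain}
Let $\mathcal P\subset k[X_1,\ldots,X_r]$ be a set of polynomials of degree at most one. For $P\in\mathcal P$, let $P^*$ be its homogeneous part of degree one, and suppose that the $P^*$ span an irredundant space $G$. Let $c\in k^r$, and let $(y;u)$ be a center in $k[[X-c]]$ which is admissible for the ideal generated by $\mathcal P$. Then $u\ge w$. If $u=w$, then there is a shear $Z$ with $Z(c)=0$ such that $P=P^*(Z)$ for all $P\in\mathcal P$.
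\end{Lemma}

\begin{proof}
We use induction on the number of blocks. A translation does not change the forms $P^*$, so we may assume that $c=0$. Assume that $u\le w$. We will construct $Z$ and then show that $u=w$.

Let $l<r$ be a break, and let $\mathcal P_l$ be obtained from $\mathcal P$ by setting $X_{l+1}=\cdots=X_r=0$. The degree one parts of its elements span $G_l$. By induction,
\begin{equation}\label{eqInd}
\mbox{every admissible center for $\mathcal P_l$ in $k[[X_1,\ldots,X_l]]$ has weights }\ge(w_1,\ldots,w_l).
\end{equation}
By (1) of Lemma \ref{LemRes}, $(u_1,\ldots,u_l)\ge(w_1,\ldots,w_l)$. Since $u\le w$, these two vectors are equal.

Thus $u$ and $w$ agree outside of the last block. On the last block $w$ is constant and $u$ is nonincreasing. From $u\leq w$ we conclude, also when there is only one block, that
\begin{equation}\label{eqComp}
u_i\le w_i\mbox{ for all $i$,\quad and $u_r<w_r$ if $u\ne w$.}
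\end{equation}
In particular, $(y;w)$ is admissible for $\mathcal P$.

Now apply (2) of Lemma \ref{LemRes} to the center $(y;w)$. In view of (\ref{eqInd}), the images of $y_1,\ldots,y_l$ are regular parameters in $k[[X]]/(X_{l+1},\ldots,X_r)$ for every break $l$. So Lemma \ref{LemShear} provides a shear $Z$ with $Z(0)=0$ which defines the same filtration as $(y;w)$.

Write $P\in\mathcal P$ as a polynomial in $Z$. It has degree at most one, and its part of degree one is $P^*(Z)$. It has no terms of smaller degree, since $P\in F_1(Z;w)$. Therefore $P=P^*(Z)$.

Let $Y_i$ be the initial form of $y_i$ in degree $w_i$ with respect to $(Z;w)$. By Lemma \ref{LemSame}, the $Y_i$ are a homogeneous coordinate system. Suppose that $u\ne w$. By (\ref{eqComp}), a monomial in $y$ which has $u$-weight at least one and is divisible by $y_r$ has $w$-weight greater than one. Since $P\in F_1(y;u)$, we obtain
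$$
P^*=\ini_1(P)\in k[Y_1,\ldots,Y_{r-1}]
$$
for all $P\in\mathcal P$. This is impossible, as $G$ is irredundant.
\end{proof}

\begin{Lemma}\label{LemDer}
Suppose that $G$ is irredundant, that $w_1\le1$, and that $k$ has characteristic zero or $p>1/w_r$. If $Z$ is a shear with $g(Z)=g(X)$ for all $g\in G$, then $Z=X$.
\end{Lemma}

\begin{proof}
Suppose that $Z\ne X$. Let $\delta>0$ be the least of the numbers $w_i-\deg(Z_i-X_i)$ with $Z_i\neq X_i$, and let $\phi_i$ be the part of $Z_i-X_i$ of degree $w_i-\delta$. Taking the part of degree $1-\delta$ in $g(Z)-g(X)$ shows that $\sum\phi_i\,\partial/\partial X_i$ annihilates $G$.

Let $l$ be the least break for which $G_l$ is annihilated by a nonzero homogeneous $k$-derivation $D$ of $k[X_1,\ldots,X_l]$ of negative degree. Let $l'$ be the preceding break, or zero if there is none. For $l'<i\le l$, the polynomial $DX_i$ has degree less than $w_l$, so it is a constant.

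Suppose that all of these constants are zero. Then $l'>0$ and $D=\sum_\beta X^\beta D_\beta$, where the $X^\beta$ are monomials in $X_{l'+1},\ldots,X_l$ and the $D_\beta$ are homogeneous derivations of $k[X_1,\ldots,X_{l'}]$ of negative degree. Choose $\beta$ with $D_\beta\ne0$ and $|\beta|$ minimal. The coefficient of $X^\beta$ in the equations $Dg=0$ shows that $D_\beta$ annihilates $G_{l'}$. This contradicts the choice of $l$.

After renumbering the block and scaling $D$, we thus have $DX_l=1$, and $D$ has degree $-w_l$. Hence $D^jX_i=0$ for $j>w_i/w_l$. As $w_i/w_l\le1/w_r$, our assumption on $k$ allows us to define
$$
Y_i=\sum_{0\le j\le w_i/w_l}\frac{(-X_l)^j}{j!}D^jX_i\quad\mbox{for }i<l,\qquad Y_l=X_l.
$$
For $i<l$ we have $Y_i\equiv X_i$ modulo $X_l$ and $DY_i=0$. So $Y$ is a homogeneous coordinate system, in which $D=\partial/\partial Y_l$. The exponent of $Y_l$ in an element of $G_l$ is at most $1/w_r$. Hence $DG_l=0$ implies that $G_l\subset k[Y_1,\ldots,Y_{l-1}]$, a contradiction.
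\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Lift the coordinates of $c$ to elements $\tilde c_i\in R$. The $r$ equations in (\ref{eqB}), together with
\begin{equation}\label{eqPar}
s,\ x_{r+1},\ldots,x_n,\ X_1-\tilde c_1,\ldots,X_r-\tilde c_r,
\end{equation}
generate a maximal ideal of height $n+r+1$ in $R[s,X]$. So $R_c$ is regular, with regular parameters (\ref{eqPar}), and
$$
T=R_c/(s,x_{r+1},\ldots,x_n)=k[[X-c]].
$$
An element $f\in I$ is a finite sum $\sum a_\alpha x^\alpha$ over monomials in $x_1,\ldots,x_r$ of weight $w\cdot\alpha\ge1$. Then
$$
s^{-N}f=\sum a_\alpha s^{N(w\cdot\alpha-1)}X^\alpha,
$$
and the image of this element in $T$ is $\ini_1(f)$. Thus $I_cT$ is generated by $G$, which is irredundant by Lemma \ref{LemIrr}.

There is nothing to prove if $I_c=R_c$. Otherwise let $(y;u)$ be a maximal center of $I_c$, and suppose that $\inv(I_c)\ge\inv(I)$. This means that
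\begin{equation}\label{eqU}
u\le(w_1,\ldots,w_r,0,\ldots,0).
\end{equation}
By (1) of Lemma \ref{LemRes}, $GT$ has an admissible center with weight vector $u'$, where
$$
u'\le(u_1,\ldots,u_r)\le(w_1,\ldots,w_r).
$$
By Lemma \ref{LemMain}, applied to $\mathcal P=G$, both inequalities are equalities, and there is a shear $Z$ with $Z(c)=0$ and $g(Z)=g(X)$ for all $g\in G$. Since weights are nonnegative, (\ref{eqU}) is also an equality. Hence $\inv(I_c)=\inv(I)$, which proves the first two assertions.

If $k$ has characteristic zero or $p>1/w_r$, then $Z=X$ by Lemma \ref{LemDer}, and so $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
We use the following criterion. Suppose that a center in a power series ring over $k$ is admissible for $(f)$, and that setting its parameters of weight zero equal to zero turns $f$ into a homogeneous polynomial $g$ of degree one with $kg$ irredundant. Then the center is maximal. Indeed, a smaller admissible weight vector would be smaller already in the positions of positive weight. By (1) of Lemma \ref{LemRes}, it would give a center for $g$ which is excluded by Lemma \ref{LemMain}.

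Give three variables $x,y,z$ the weights $\frac1p,\frac1{p+1},\frac1{p+1}$, and let $h(y,z)$ be a nonzero binary form of ordinary degree $p+1$ which is divisible by $yz$. We claim that
\begin{equation}\label{eqIrr}
x^p+h(y,z)\mbox{ spans an irredundant space.}
\end{equation}
The condition at the break $1$ is clear. For the break $3$, note that $\frac1p$ is not an integral multiple of $\frac1{p+1}$. So in a homogeneous coordinate system, $Y_1$ is a multiple of $x$ and $Y_2$ is a linear form in $y$ and $z$. As $h$ is not a constant times a power of a linear form, $x^p+h\notin k[Y_1,Y_2]$.

First suppose that $\tau\ne0$. Set
$$
\overline x=x-zv/t,\qquad \overline y=y+(v/t)^p.
$$
Then $\overline x,\overline y,z,v,t-\tau$ are regular parameters at our point, and
$$
f=\overline x^p+\overline yz^p+t^{p^2}\overline y^pz.
$$
The weights $(\frac1p,\frac1{p+1},\frac1{p+1},0,0)$ are admissible. By (\ref{eqIrr}) and the criterion, this center is maximal.

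Now suppose that $\tau=0$. We have
$$
f=x^p+yz^p+zv^{p^2}+t^{p^2}y^pz,
$$
so the weights $(\frac1p,\frac1{p+1},\frac1{p+1},\frac1{p(p+1)},0)$ on $x,y,z,v,t$ are admissible. Setting $t=0$ gives
$$
g=x^p+yz^p+zv^{p^2}.
$$
By (\ref{eqIrr}), the conditions of Definition \ref{DefIrr} hold at the breaks $1$ and $3$.

Suppose that the condition fails at the break $4$, so that $g\in k[Y_1,Y_2,Y_3]$ for a homogeneous coordinate system $Y_1,\ldots,Y_4$. Here $Y_4$ is a multiple of $v$. After a homogeneous change of $Y_1,Y_2,Y_3$ among themselves, we may assume that they are congruent to $x,y,z$ modulo $v$. Setting $v=0$ then identifies the polynomial which expresses $g$, and we find
$$
g=Y_1^p+Y_2Y_3^p.
$$
By homogeneity, $Y_2=y+\lambda v^p$ with $\lambda\in k$. So the right hand side is annihilated by $\partial/\partial z$, whereas $\partial g/\partial z=v^{p^2}$. This contradiction shows that $kg$ is irredundant, and the center is maximal.

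The weighted order at the origin is therefore strictly smaller than at all other $k$-points of the $t$-axis, which proves the last assertion.
\end{proof}

\end{document}
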